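# A short proof of the Pieri and Murnaghan–Nakayama rules for Chern classes of Schubert cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Guo and Xiong proved two Pieri rules of hook shape and a Murnaghan–Nakayama rule for the equivariant Chern–Schwartz–MacPherson (CSM) classes of Schubert cells in the flag variety. We give a short proof of all three. By symmetry, one may assume that the first $k$ entries of the permutation decrease, and then the Chevalley formula can be iterated with no cancellation. One further induction gives a closed product formula for multiplication by $\prod_{a\le k}(1+qx_a)/(1-zx_a)$. The three rules follow by taking coefficients.

## 1. Statements and background

### Notation

Fix $1\le k\le n$, and put $[m]=\{1,\dots,m\}$ and $R=\mathbb Q[t_1,\dots,t_n]=H_T^\bullet(\mathrm{pt})$. We use the conventions of [FGX]. The ring $H_T^\bullet(\mathrm{Fl}(n))$ is the quotient of $R[x_1,\dots,x_n]$ by the relations $f(x)=f(t)$ for symmetric $f$. Restriction $|_u$ to the fixed point $u\in S_n$ sends $x_a$ to $t_{u(a)}$. Let $Y(w)^\circ=B^-wB/B$, with closure $Y(w)$, and write
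$$\zeta_w=c^T_{\mathrm{SM}}(Y(w)^\circ).$$
For $A\subseteq[n]$, $t_A$ denotes the variables $t_i$ with $i\in A$, and likewise $x_A$. We set $e_r=h_r=0$ for $r<0$.

Let $s_{ab}$ be the transposition of $a$ and $b$, and let $s_i=s_{i,i+1}$. An *edge* $u\xrightarrow{i}w$ with *label* $i$ means that
$$w=us_{ab},\qquad a\le k<b,\qquad i=u(a)<u(b).$$
Thus an edge labelled $i$ exchanges the value $i\in u[k]$ with a larger value outside $u[k]$. In the *extended $k$-Bruhat order*, $u\le_k w$ means that there is a path of edges from $u$ to $w$.

A nonempty path $\gamma$ is *peakless* if its labels satisfy $\tau_1>\dots>\tau_p<\dots<\tau_m$ for some $1\le p\le m$. We then put $\operatorname{de}(\gamma)=p-1$ and $\operatorname{in}(\gamma)=m-p$.

For a pair $(u,w)$, define
$$M=\{u(a):u(a)\ne w(a)\},\qquad \Delta=u[k]\setminus M,\qquad \Sigma=u[k]\cup M .$$

### The three rules

These are the main theorems of [FGX, §2]. In Theorems 1 and 2, $\gamma$ runs over the peakless paths from $u$ to $w$.

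**Theorem 1.** *For $u\in S_n$ and a hook $\Gamma=(\alpha+1,1^\beta)$,*
$$s_\Gamma(x_{[k]})\,\zeta_u=s_\Gamma(t_{u[k]})\,\zeta_u+\sum_{w>_ku}\sum_\gamma h_{\alpha-\operatorname{in}(\gamma)}(t_\Sigma)\,e_{\beta-\operatorname{de}(\gamma)}(t_\Delta)\,\zeta_w .$$

**Theorem 2.** *Suppose that $\Gamma$ fits in the $k\times(n-k)$ rectangle, and let $w_\Gamma$ be its Grassmannian permutation with descent at $k$. Then*
$$[Y(w_\Gamma)]_T\,\zeta_u=[Y(w_\Gamma)]_T|_u\,\zeta_u+\sum_{w>_ku}\mathfrak c^w_{u,\Gamma}\,\zeta_w,$$
*where*
$$\mathfrak c^w_{u,\Gamma}=\sum_\gamma\sum_{\substack{\alpha_1+\alpha_2=\alpha-\operatorname{in}(\gamma)\\ \beta_1+\beta_2=\beta-\operatorname{de}(\gamma)}}(-1)^{\alpha_2+\beta_2}\,h_{\alpha_1}(t_\Sigma)\,e_{\beta_1}(t_\Delta)\,e_{\alpha_2}(t_{[k+\alpha]})\,h_{\beta_2}(t_{[k-\beta]}).$$

**Theorem 3.** *For $u\in S_n$ and $r\ge1$,*
$$p_r(x_{[k]})\,\zeta_u=p_r(t_{u[k]})\,\zeta_u+\sum_\eta(-1)^{\operatorname{ht}_k(\eta)}\,h_{r-r'}(t_M)\,\zeta_{u\eta}.$$
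*The sum is over the $(r'+1)$-cycles $\eta$ with $1\le r'\le r$ and $u\le_k u\eta$. The set $M$ belongs to the pair $(u,u\eta)$, and $\operatorname{ht}_k(\eta)=\#\{a\le k:\eta(a)\ne a\}-1$.*

### Previous work

For Schubert classes, the hook rule is due to Sottile [So], the equivariant Pieri rule to Robinson [Ro], and the Murnaghan–Nakayama rule to Morrison and Sottile [MS]. Hook rules with binomial coefficients for nonequivariant Schubert classes appear in [MPP] and [BBCSS]. The CSM Chevalley formula comes from [AMSS] and [Su]. The later paper [FGSX] proves Pieri rules for motivic Chern classes and CSM classes, but on Grassmannians.

The only proof of Theorems 1–3 that I know in the literature is the original one [FGX, §§4–6]. It has four main parts:

1. Liu's evaluation of skew divided difference operators on $e_r$ and $h_r$ [Liu, Theorem 3.10], which rests on a positive subword formula for those operators.
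2. A translation of Liu's answer into monotone paths, followed by an induction on the leg of the hook.
3. Two rigidity theorems, also proved with skew operators, which recover the equivariant coefficients from the nonequivariant ones.
4. For Theorem 3, a proof that only cycles contribute, and an existence and uniqueness theorem for unimodal paths, proved through six lemmas.

### What is new

The proof below uses no skew operators, no reduced words, no rigidity theorem and no construction of paths. It rests on a sorting argument (Proposition 6) and on the following closed formula, which appears to be new.

Write $u\preceq w$ if $u(a)\le w(a)$ for all $a\le k$ and $u(b)\ge w(b)$ for all $b>k$. For a pair $(u,w)$, let

- $\lambda$ be the number of positions $a\le k$ with $u(a)\ne w(a)$;
- $\rho$ be the number of positions $b>k$ with $u(b)\neq w(b)$;
- $c$ be the number of cycles of $wu^{-1}$ of length at least $2$.

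Define
$$N(u,w)=\begin{cases}(q+z)^c\,q^{\lambda-c}\,z^{\rho-c},&u\preceq w,\\ 0,&\text{otherwise.}\end{cases}$$
This is a polynomial, because each nontrivial cycle raises some value and lowers another.

**Theorem 4.** *Let $G=\prod_{a=1}^k\dfrac{1+qx_a}{1-zx_a}$. For every $u\in S_n$,*
$$G\,\zeta_u=\sum_{w}N(u,w)\,\frac{\prod_{j\in\Delta}(1+qt_j)}{\prod_{j\in\Sigma}(1-zt_j)}\;\zeta_w. \tag{1}$$
*Moreover, for $w\neq u$,*
$$N(u,w)=(q+z)\sum_{\gamma}z^{\operatorname{in}(\gamma)}q^{\operatorname{de}(\gamma)}, \tag{2}$$
*summed over the peakless paths from $u$ to $w$. The relations $\preceq$ and $\le_k$ coincide.*

The last assertion is a separate lemma in [FGX]. Here it is a by-product.

Several ideas are borrowed. The series $G$ and the specialization $q=-z$ are used in [FGX]. Obtaining peakless paths from products $e_rh_s$ goes back to [So]. Ordered products of operators like those in Proposition 6 occur in [FG] and [FGSX]. Liu also exploits parabolic symmetry, through his choice of a reduced word. Our induction deletes the least element from a cycle, as in the usual proof of Jucys's identity [Ju] and in the path construction of [FGX, §6.2].

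## 2. The inputs

Let $s_i$ act by exchanging $x_i$ and $x_{i+1}$. Put $\partial_i=(1-s_i)/(x_i-x_{i+1})$ and $T_i=\partial_i-s_i$. We use three basic facts about CSM classes [AM, AMSS]:

- **(F1)** The $\zeta_w$ are linearly independent over $R$.
- **(F2)** For the longest permutation $w_0$, the cell $Y(w_0)^\circ$ is a point, so $x_a\zeta_{w_0}=t_{w_0(a)}\zeta_{w_0}$.
- **(F3)** $T_i\zeta_w=\zeta_{ws_i}$ for all $i$ and $w$.

We also use the classical generating function of hook Schur polynomials and, for Theorem 2 only, the determinantal formula for a Grassmannian Schubert class. Both are stated in §5.

The Leibniz rule for $\partial_i$ gives, for any polynomial $f$, the operator identity
$$f\,T_i=T_i\,(s_if)+(\partial_if). \tag{3}$$
For completeness we derive the known Chevalley formula. Let $\chi(P)$ be $1$ if the statement $P$ holds and $0$ otherwise.

**Lemma 5.** *Put $\varepsilon_u(a,b)=\chi(u(a)<u(b))-\chi(b<a)$. Then*
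$$x_a\zeta_u=t_{u(a)}\zeta_u+\sum_{b\ne a}\varepsilon_u(a,b)\,\zeta_{us_{ab}}. \tag{4}$$

*Proof.* For $u=w_0$ this is (F2). Assume it for $u$ and all $a$, and let $s=s_i$. By (F3) and (3),
$$x_a\zeta_{us}=t_{us(a)}\zeta_{us}+\sum_{b\ne a}\varepsilon_u(s(a),s(b))\,\zeta_{us\,s_{ab}}+(\partial_ix_a)\,\zeta_u .$$
The difference $\varepsilon_{us}(a,b)-\varepsilon_u(s(a),s(b))=\chi(s(b)<s(a))-\chi(b<a)$ equals $\partial_ix_a$ if $s_{ab}=s$, and is $0$ otherwise. So (4) holds for $us$. ∎

In particular, the free module $V=\bigoplus_wR\,\zeta_w$ is stable under each $x_a$. All operators below act on $V[[q,z]]$. We regard them as matrices over the domain $R[[q,z]]$ in the basis $(\zeta_w)$.

## 3. Sorting removes all cancellation

For each value $i\in[n]$, define
$$D_i\zeta_u=\sum_{u\xrightarrow{i}w}\zeta_w,\qquad X_i\zeta_u=\chi(i\in u[k])\,t_i\,\zeta_u+D_i\zeta_u .$$
Both operators kill $\zeta_u$ if $i\notin u[k]$. Neither moves a value smaller than $i$.

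**Proposition 6.** *As operators,*
$$\prod_{a=1}^k(1+qx_a)=(1+qX_1)(1+qX_2)\cdots(1+qX_n). \tag{5}$$

*Proof.* Let $j<k$. By (3), $T_j$ commutes with the left side. It also commutes with every $X_i$, because $u\mapsto us_j$ preserves the set $u[k]$ and preserves labelled edges. By (F3), it therefore suffices to compare the two sides on $\zeta_u$ when
$$u(1)>u(2)>\dots>u(k).$$

On the right side, the value $i$ has not yet moved when $1+qX_i$ acts. So the factors with $i\notin u[k]$ act as the identity, and the right side gives
$$(1+qX_{u(k)})\cdots(1+qX_{u(1)})\,\zeta_u .$$
Among the first $k$ entries, the $a$-th factor to act can change only the $a$-th entry, and can only increase it. Hence every $\zeta_v$ to which this factor is applied satisfies
$$v(1),\dots,v(a-1)\;>\;v(a)=u(a)\;>\;v(a+1),\dots,v(k).$$
For such $v$ we have $\varepsilon_v(a,b)=0$ for all $b\le k$, so (4) reads $x_a\zeta_v=X_{u(a)}\zeta_v$. We may therefore replace each $X_{u(a)}$ by $x_a$. ∎

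Put $q=-z$ in (5) and invert:
$$\prod_{a=1}^k(1-zx_a)^{-1}=(1-zX_n)^{-1}\cdots(1-zX_1)^{-1}. \tag{6}$$
An edge labelled $i$ moves $i$ out of the first $k$ positions, so $X_iD_i=0$ and $D_i^2=0$. It follows that
$$(1-zt_i)(1-zX_i)^{-1}\zeta_u=(1+zD_i)\zeta_u\qquad\text{if }i\in u[k], \tag{7}$$
as one sees by applying $1-zX_i$ to both sides.

## 4. Proof of Theorem 4

The operators (5) and (6) commute, and their product is $G$. Multiplying them in one order gives (1), and multiplying them in the other gives (2).

### Proof of (1)

Define
$$K_{n+1}=1,\qquad K_i=(1-zt_i)\,(1+qX_i)\,K_{i+1}\,(1-zX_i)^{-1}.$$
By (5) and (6), $K_1=G\prod_{j=1}^n(1-zt_j)$. The operator $K_{i+1}$ moves no value $\le i$, so (7) gives
$$K_i\zeta_u=\begin{cases}(1-zt_i)K_{i+1}\zeta_u,& i\notin u[k],\\[2pt] \big((1+qt_i)K_{i+1}+qD_iK_{i+1}+zK_{i+1}D_i\big)\zeta_u,& i\in u[k].\end{cases} \tag{8}$$
Put
$$F_i(u,w)=\prod_{\substack{a\le k\\u(a)=w(a)\ge i}}(1+qt_{u(a)})\prod_{\substack{b>k\\u(b)=w(b)\ge i}}(1-zt_{u(b)}).$$

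**Claim.** *If each value less than $i$ has the same position in $u$ and $w$, then the coefficient of $\zeta_w$ in $K_i\zeta_u$ is $N(u,w)F_i(u,w)$.*

The case $i=1$ gives (1), since $F_1(u,w)=\prod_{j\in\Delta}(1+qt_j)\prod_{j\notin\Sigma}(1-zt_j)$.

We prove the claim by downward induction on $i$. For $i=n+1$ we have $w=u$, and both sides are $1$.

Let $i\le n$. If $i$ has the same position in $u$ and $w$, the terms of (8) containing $D_i$ do not contribute. The remaining term supplies exactly the factor $F_i/F_{i+1}$.

Otherwise $u(a)=i=w(b)$ with $a\ne b$, and the values $j=u(b)$ and $m=w(a)$ both exceed $i$. Unless $a\le k<b$, the coefficient is $0$ by (8), and $N(u,w)=0$ too. So let $a\le k<b$, and put $u'=us_{ab}$ and $w'=ws_{ab}$. Then $u\xrightarrow{i}u'$ and $w'\xrightarrow{i}w$ are edges. By (8) and induction, the coefficient is
$$q\,N(u,w')F_{i+1}(u,w')+z\,N(u',w)F_{i+1}(u',w). \tag{9}$$
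The three pairs involved differ only in positions $a$ and $b$:

| pair | position $a\le k$ | position $b>k$ |
|---|---|---|
| $(u,w)$ | $i\mapsto m$ | $j\mapsto i$ |
| $(u,w')$ | $i\mapsto i$ | $j\mapsto m$ |
| $(u',w)$ | $j\mapsto m$ | $i\mapsto i$ |

If an inequality defining $\preceq$ fails at some other position, all three values of $N$ vanish. So assume $u\preceq w$, with statistics $(\lambda,\rho,c)$. The permutation $w'u^{-1}=wu'^{-1}$ is obtained from $wu^{-1}$ by deleting $i$ from its cycle $\cdots j\mapsto i\mapsto m\cdots$. There are three cases.

- **$m<j$.** Then $N(u',w)=0$. We have $u\preceq w'$ with statistics $(\lambda-1,\rho,c)$, so $qN(u,w')=N(u,w)$. Also $F_{i+1}(u,w')=F_i(u,w)$.

- **$m>j$.** Then $N(u,w')=0$. We have $u'\preceq w$ with statistics $(\lambda,\rho-1,c)$, so $zN(u',w)=N(u,w)$. Also $F_{i+1}(u',w)=F_i(u,w)$.

- **$m=j$.** Then $u\preceq w'$ and $u'\preceq w$, both with statistics $(\lambda-1,\rho-1,c-1)$. The value $j$ is now fixed, at position $b$ in the first pair and at position $a$ in the second. So (9) equals
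$$\frac{N(u,w)}{q+z}\,F_i(u,w)\,\big(q(1-zt_j)+z(1+qt_j)\big),$$
and the last factor is $q+z$.

In each case (9) equals $N(u,w)F_i(u,w)$. This proves the claim, and hence (1).

### Proof of (2)

Write $G$ as (6) times (5), and set all $t_j=0$ in these matrices. Then $X_i$ becomes $D_i$. Since $D_i^2=0$, formula (1) gives
$$(1+zD_n)\cdots(1+zD_1)\,(1+qD_1)\cdots(1+qD_n)\,\zeta_u=\sum_wN(u,w)\,\zeta_w .$$
The left side enumerates a path with decreasing labels, of weight $q$ per edge, followed by a path with increasing labels, of weight $z$ per edge. Either path may be empty.

Consecutive edges never have the same label, so a nonempty concatenation of this kind is peakless. Each peakless path $\gamma$ arises exactly twice, since its edge of least label can be assigned to either part. Its total weight is $(q+z)z^{\operatorname{in}(\gamma)}q^{\operatorname{de}(\gamma)}$. This proves (2).

Finally, every edge $u\to w$ satisfies $u\preceq w$, so $u\le_kw$ implies $u\preceq w$. Conversely, if $u\preceq w$ and $u\ne w$, then $N(u,w)\neq0$, so by (2) there is a path from $u$ to $w$. ∎

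## 5. The three rules

### Proof of Theorem 1

The classical identity $h_ae_b=s_{(a+1,1^{b-1})}+s_{(a,1^b)}$, valid for $a,b\ge1$ [Ma, Chapter I], gives
$$\frac{G-1}{q+z}=\sum_{\alpha,\beta\ge0}z^\alpha q^\beta\,s_{(\alpha+1,1^\beta)}(x_{[k]}).$$
Apply this series to $\zeta_u$. By (1), the coefficient of $\zeta_u$ is the same series evaluated at $t_{u[k]}$. By (1) and (2), the coefficient of $\zeta_w$ for $w\ne u$ is
$$\sum_\gamma z^{\operatorname{in}(\gamma)}q^{\operatorname{de}(\gamma)}\sum_{a,b\ge0}z^aq^b\,h_a(t_\Sigma)\,e_b(t_\Delta).$$
Take the coefficient of $z^\alpha q^\beta$. ∎

### Proof of Theorem 3

Since $G=\prod_{a\le k}\big(1+(q+z)\frac{x_a}{1-zx_a}\big)$, we have
$$\frac{G-1}{q+z}\bigg|_{q=-z}=\sum_{a\le k}\frac{x_a}{1-zx_a}=\sum_{r\ge1}z^{r-1}p_r(x_{[k]}).$$
Apply this series to $\zeta_u$ and use (1). The coefficient of $\zeta_u$ is again the same series evaluated at $t_{u[k]}$.

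For $w=u\eta\ne u$, the polynomial $N(u,w)/(q+z)$ vanishes at $q=-z$ unless $u\le_kw$ and $c=1$. As $\eta$ is conjugate to $wu^{-1}$, the condition $c=1$ says that $\eta$ is a single cycle. Its length is $r'+1=\lambda+\rho$, and $\operatorname{ht}_k(\eta)=\lambda-1$. Since $\Sigma\setminus\Delta=M$, the coefficient of $\zeta_w$ is then
$$\frac{(-z)^{\lambda-1}z^{\rho-1}}{\prod_{j\in M}(1-zt_j)}=(-1)^{\operatorname{ht}_k(\eta)}\sum_{d\ge0}z^{r'-1+d}\,h_d(t_M).$$
Take the coefficient of $z^{r-1}$. ∎

### Proof of Theorem 2

As in [FGX], we expand $[Y(w_\Gamma)]_T$ in hook Schur polynomials and apply Theorem 1. Put $f_m(y)=(y-t_1)\cdots(y-t_m)$. A Grassmannian Schubert class is represented by a factorial Schur polynomial (see [KT] or [AF]):
$$[Y(w_\Gamma)]_T=s_\Gamma(x_{[k]}\,|\,t):=\frac{\det\big(f_{\Gamma_j+k-j}(x_a)\big)_{a,j\le k}}{\det\big(f_{k-j}(x_a)\big)_{a,j\le k}}.$$
The numerator is obtained from the denominator by deleting the column $f_{k-1-\beta}$ and placing $f_{k+\alpha}$ first.

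Treat the $x_a$ as indeterminates. Reduce $f_{k+\alpha}(y)$ modulo $P(y)=\prod_{a\le k}(y-x_a)$, and expand the remainder in the basis $f_0,\dots,f_{k-1}$. Evaluating at $y=x_1,\dots,x_k$ and using Cramer's rule, we find that the coefficient of $f_{k-1-\beta}$ is $(-1)^\beta s_\Gamma(x_{[k]}\,|\,t)$.

We compute this coefficient a second way. The case $t=0$ says that
$$y^{k+\alpha'}\equiv\sum_{\beta'=0}^{k-1}(-1)^{\beta'}s_{(\alpha'+1,1^{\beta'})}(x_{[k]})\,y^{k-1-\beta'}\pmod{P}.$$
Substitute this into the terms of degree at least $k$ in
$$f_{k+\alpha}(y)=\sum_i(-1)^ie_i(t_{[k+\alpha]})\,y^{k+\alpha-i}.$$
Then apply Newton's interpolation formula $y^m=\sum_{d\le m}h_{m-d}(t_{[d+1]})f_d(y)$. Comparing coefficients of $f_{k-1-\beta}$ gives
$$[Y(w_\Gamma)]_T=C+\sum_{\alpha_2=0}^{\alpha}\sum_{\beta_2=0}^{\beta}(-1)^{\alpha_2+\beta_2}\,e_{\alpha_2}(t_{[k+\alpha]})\,h_{\beta_2}(t_{[k-\beta]})\,s_{(\alpha-\alpha_2+1,\,1^{\beta-\beta_2})}(x_{[k]}).$$
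Here $C\in R$ comes from the terms of $f_{k+\alpha}$ of degree less than $k$.

Multiply by $\zeta_u$ and apply Theorem 1 to each term. The coefficient of $\zeta_u$ is the displayed polynomial evaluated at $x_a=t_{u(a)}$, which is $[Y(w_\Gamma)]_T|_u$. For $w\ne u$, the coefficient of $\zeta_w$ is $\mathfrak c^w_{u,\Gamma}$. ∎

### The number of peakless paths

Formula (2) also evaluates the path sums in Theorems 1 and 2. If $u<_kw$, then every peakless path from $u$ to $w$ has length $\lambda+\rho-c$, and exactly
$$\binom{c-1}{\lambda-1-d}$$
of them have $\operatorname{de}(\gamma)=d$. The corresponding count for the ordinary $k$-Bruhat order is in [BBCSS, §2].

For example, take $k=2$, $u=23154$ and $w=45132$. Then $\lambda=\rho=c=2$, $\Delta=\varnothing$ and $\Sigma=\{2,3,4,5\}$. The coefficient of $\zeta_w$ in $s_{(2,1)}(x_1,x_2)\,\zeta_u$ is the coefficient of $qz$ in $(q+z)/\prod_{j=2}^5(1-zt_j)$. This is $t_2+t_3+t_4+t_5$, in agreement with the example in [FGX, §5].
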